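\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linktocpage=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\gtq}{{\mathfrak q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{{\text{\tiny$\displaystyle\diamond$}}}

\begin{document}

\title[Spectra of rings of differentiable semialgebraic functions]{Large powers and the spectra of rings of differentiable semialgebraic functions}
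\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\R^m$ be a semialgebraic set. Let $\Ss^r(M)$ be its ring of semialgebraic functions of class $\Cc^r$ and $\Ss^0(M)$ the ring of semialgebraic functions that extend continuously to an open semialgebraic neighborhood of $M$ in its closure. Baro, Fernando and Gamboa proved that these two rings have the same Zariski spectrum and the same residue fields, and that so do their subrings of bounded functions. We give a short proof of all these statements at once. It rests on one observation: each function in $\Ss^0(M)$ is a finite sum of functions all of whose large powers lie in $\Ss^r(M)$. It follows in addition that $\Ss^0(M)$ is integral over $\Ss^r(M)$ and is its seminormalization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}\label{s1}

A subset $M$ of $\R^m$ is \emph{semialgebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities. We write $\Ss(M)$ for the ring of continuous functions $M\to\R$ with semialgebraic graph. For $f\in\Ss(M)$ we put $Z(f):=f^{-1}(0)$ and $D(f):=M\setminus Z(f)$.

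Fix an integer $r\geq1$. We compare two subrings of $\Ss(M)$. The first, $\Ss^r(M)$, consists of the functions that come from a semialgebraic Whitney jet of order $r$ on $M$ (Definition \ref{jets}). The second, $\Ss^0(M)$, consists of the restrictions to $M$ of the elements of the rings $\Ss(N)$, where $N$ runs over the open semialgebraic neighborhoods of $M$ in its closure $\cl(M)$. Their subrings of bounded functions are $\Ss^{r*}(M)$ and $\Ss^{0*}(M)$. As in \cite{bfg}, a statement containing the symbol $\diamond$ is to be read twice, once without the symbol and once with $*$ in its place. For a prime ideal $\gtp$ of a ring $A$, the field of fractions of $A/\gtp$ is denoted $\kappa(\gtp)$.

The purpose of this article is to give a short proof of the following result of Baro, Fernando and Gamboa \cite[Thms.~1.2 \& 1.4]{bfg}. All our references to their work follow its arXiv version of August 2019.

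\begin{thm}\label{main1}
For every semialgebraic set $M\subset\R^m$, contraction of prime ideals
$$
\varphi:\Spec(\Ss^{0\diam}(M))\to\Spec(\Ss^{r\diam}(M)),\ \gtp\mapsto\gtp\cap\Ss^{r\diam}(M)
$$
is a homeomorphism, with inverse $\gtq\mapsto\sqrt{\gtq\Ss^{0\diam}(M)}$. Moreover, the natural map $\kappa(\varphi(\gtp))\to\kappa(\gtp)$ is an isomorphism for each $\gtp$.
\end{thm}

The only earlier proof that we know in this generality is the original one. It first obtains a \L ojasiewicz Nullstellensatz for $\Ss^r$-functions on locally compact sets, by means of a composition theorem for jets and the semialgebraic version of Whitney's extension theorem. For unbounded functions on a locally compact set, the homeomorphism then follows from the work of Carral and Coste \cite{cc}, see \cite[\S3.2]{bfg}. A similar route from a Nullstellensatz to the spectrum is taken in \cite{cms} for Zariski-constructible functions. The rest of Theorem \ref{main1} requires three further arguments in \cite{bfg}. Arbitrary sets $M$ need a modified Nullstellensatz. Bounded functions need Nash approximation and a separate treatment of two kinds of prime ideals. Residue fields are compared through minimal primes, completions of $M$ and transcendence degrees.

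We replace all these steps by the following statement, which does not mention ideals.

\begin{thm}\label{main2}
Let $M\subset\R^m$ be a semialgebraic set. Each $f\in\Ss^{0\diam}(M)$ is a finite sum of functions $g\in\Ss^{0\diam}(M)$ such that $g^n\in\Ss^{r\diam}(M)$ for all large enough $n$.
\end{thm}

Theorem \ref{main1} follows at once. Each summand $g$ is integral over $\Ss^{r\diam}(M)$, so $\varphi$ is surjective and closed. Modulo a prime ideal, $g$ is either $0$ or the quotient $g^{n+1}/g^n$ of two elements of $\Ss^{r\diam}(M)$, so $\varphi$ is injective and the residue fields agree. Sums cannot be avoided in Theorem \ref{main2}, as no positive power of $1+|x|$ is differentiable on $\R$.

The proof of Theorem \ref{main2} takes place on an open subset of $\R^m$, and it is the same for all sets $M$ and for bounded and unbounded functions. It combines two known techniques. The first is to gain differentiability along a zero set by taking powers. It appears in \cite[Prop.~3.1]{bfg} and, for a function that is only continuous along its zero set, in \cite[\S6]{kpv}. The second is to smooth a function piece by piece along a cell decomposition, as is done in o-minimal approximation theory \cite{e,fi,th}. Our contribution is to notice that \emph{each correction made in the smoothing process is of class $\Cc^r$ outside its own zero set}, so that the first technique applies to it. The final algebraic step is standard in the theory of seminormality of Traverso \cite{tra} and Swan \cite{sw}. We have not found Theorem \ref{main2}, or the integrality of $\Ss^{0\diam}(M)$ over $\Ss^{r\diam}(M)$, in the literature.

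\vspace{1mm}
\noindent{\bf Structure of the article.}
Section \ref{s2} lists the textbook results that we use and checks that $\Ss^r(M)$ is a subring of $\Ss^0(M)$. Theorem \ref{main2} is proved in Section \ref{s3} and Theorem \ref{main1} in Subsection \ref{s4:1}. Subsection \ref{s4:2} derives three other results of \cite{bfg}: the residue fields are real closed, the Nullstellensatz holds on locally compact sets, and $\Ss^{0\diam}(M)$ is the real closure of $\Ss^{r\diam}(M)$. No result of \cite{bfg} is used in the proofs.

\section{Rings of $\Ss^r$-functions and $\Ss^0$-functions}\label{s2}

\subsection{Semialgebraic tools}
The sets and functions constructed below are given by first order formulas, so they are semialgebraic by the Tarski--Seidenberg theorem. We use this without further comment, and we set $\dim(\varnothing):=-1$. The other results that we need are the following.

\begin{fact}\label{tools}
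Let $U,X\subset\R^m$ be semialgebraic sets with $U$ open.
\begin{itemize}
\item[(i)] \emph{(Tietze, \cite[Prop.~2.6.9]{bcr})} If $X$ is a closed subset of $U$, each element of $\Ss(X)$ extends to an element of $\Ss(U)$.
\item[(ii)] \emph{(\L ojasiewicz, \cite[Prop.~2.6.4]{bcr})} If $X$ is locally compact, $g\in\Ss(X)$ and $h\in\Ss(D(g))$, then the extension of $g^nh$ by zero is continuous on $X$ for all large $n$.
\item[(iii)] \emph{(Finiteness, \cite[Thm.~2.7.2]{bcr})} There are finitely many polynomials $p_{ij}$ such that $U=\bigcup_i\bigcap_j\{p_{ij}>0\}$.
\item[(iv)] \emph{(Frontier, \cite[Prop.~2.8.13]{bcr})} If $X\neq\varnothing$, then $\dim(\cl(X)\setminus X)<\dim(X)$.
\item[(v)] \emph{(Cell decomposition, \cite[4.2]{dm})} Let $F\in\Ss(X)$. Then $X$ has a finite partition into semialgebraic sets, each of which is, after a permutation of the coordinates, the graph of a $\Cc^r$ map $\sigma:\Omega\to\R^{m-d}$ on an open set $\Omega\subset\R^d$ such that $u\mapsto F(u,\sigma(u))$ is of class $\Cc^r$.
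\end{itemize}
\end{fact}

\subsection{The inclusion of $\Ss^r(M)$ in $\Ss^0(M)$}
We use the notion of differentiability of \cite[Def.~2.2]{bfg}, written in terms of Taylor polynomials.

\begin{defn}\label{jets}
A function $f$ belongs to $\Ss^r(M)$ if there are $f_\alpha\in\Ss(M)$, for the multi-indices $|\alpha|\leq r$, such that $f_0=f$ and the polynomials $P_x({\tt z}):=\sum_{|\alpha|\leq r}\frac{f_\alpha(x)}{\alpha!}({\tt z}-x)^\alpha$ satisfy
\begin{equation}\label{whitney}
\partial^\beta(P_y-P_x)(y)=o(\|x-y\|^{r-|\beta|})\quad\text{as $x,y\to a$ in $M$}
\end{equation}
for all $a\in M$ and $|\beta|\leq r$.
\end{defn}

By Taylor's formula, \emph{if $U\supset M$ is an open semialgebraic subset of $\R^m$ and $F\in\Ss(U)$ is of class $\Cc^r$, then $F|_M\in\Ss^r(M)$}. Apart from this, we only need the next lemma, which gives a meaning to the statement of Theorem \ref{main1}. It is known, see \cite[Ch.~I]{m} and \cite[Lem.~2.6]{bfg}, and we include the argument for completeness.

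\begin{lem}\label{subring}
$\Ss^{r\diam}(M)$ is a subring of $\Ss^{0\diam}(M)$.
\end{lem}
\begin{proof}
It suffices to treat $\Ss^r(M)$, which is clearly a vector space containing the constants. Let $f,g\in\Ss^r(M)$ have polynomials $P_x,Q_x$, and let $R_x$ be the Taylor polynomial of order $r$ of $P_xQ_x$ at $x$. Its coefficients, as functions of $x$, lie in $\Ss(M)$, and $R_x(x)=f(x)g(x)$. For $|\beta|\leq r$ we have
$$
\partial^\beta(R_y-R_x)(y)=\partial^\beta\big((P_y-P_x)Q_y+P_x(Q_y-Q_x)\big)(y)+\partial^\beta(P_xQ_x-R_x)(y).
$$
The first term is $o(\|x-y\|^{r-|\beta|})$ by Leibniz's rule and \eqref{whitney}, and the second is $O(\|x-y\|^{r+1-|\beta|})$. Thus $fg\in\Ss^r(M)$.

By \eqref{whitney} with $\beta=0$ we have $f(y)-f(x)=P_x(y)-P_x(x)+o(\|x-y\|^r)=O(\|x-y\|)$ near each point of $M$. Hence the union $U$ of all open balls $B\subset\R^m$ such that $f|_{M\cap B}$ is Lipschitz is an open semialgebraic set containing $M$. By uniform continuity on each $M\cap B$, the function $f$ extends continuously to $\cl(M)\cap U$. The graph of the extension is the closure in $U\times\R$ of the graph of $f$, so it is semialgebraic and $f\in\Ss^0(M)$.
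\end{proof}

\section{Decomposition of $\Ss^{0\diam}$-functions}\label{s3}

In this section $U\subset\R^m$ is an open semialgebraic set.

\subsection{Large powers}
The summands in Theorem \ref{main2} will be functions of the following type.

\begin{lem}\label{powers}
If $g\in\Ss(U)$ is of class $\Cc^r$ on $D(g)$, then $g^n$ is of class $\Cc^r$ on $U$ for all large $n$.
\end{lem}
\begin{proof}
We show by induction on $k=0,\ldots,r$: \emph{if $h\in\Ss(D(g))$ is of class $\Cc^k$, the extension $u$ of $g^nh$ by zero is of class $\Cc^k$ on $U$ for all large $n$}. The lemma is the case $k=r$, $h=1$.

For $k=0$ this is Fact \ref{tools}(ii). Let $k\geq1$. On $D(g)$ we have
$$
\partial_iu=ng^{n-1}(h\,\partial_ig)+g^n\partial_ih\qquad(i=1,\ldots,m).
$$
For large $n$ the function $u$ is continuous and, by the induction hypothesis, the right hand side extends by zero to a $\Cc^{k-1}$ function $u_i$ on $U$. It remains to see that $\partial_iu(x)$ exists and is $0$ at each $x\in Z(g)$. Let $y:=x+t{\tt e}_i$ with $t$ small. If $g(y)=0$, then $u(y)=0$. Otherwise let $z$ be the zero of $g$ on the segment $[x,y]$ that is closest to $y$, and apply the mean value theorem on $[z,y]$. In both cases $|u(y)|\leq|t|\max_{[x,y]}|u_i|$. This is $o(t)$, because $u_i$ is continuous and $u_i(x)=0$.
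\end{proof}

\subsection{Smoothing}
We need cut-off functions, and $\Cc^r$ extensions away from a set of smaller dimension. Both are given by explicit formulas.

\begin{lem}\label{cutoff}
Let $W_1,W_2\subset\R^m$ be open semialgebraic sets. There is a $\Cc^r$ function $\theta\in\Ss(W_1\cup W_2)$ with values in $[0,1]$ that equals $1$ on a neighborhood of $W_1\setminus W_2$ and $0$ on a neighborhood of $W_2\setminus W_1$.
\end{lem}
\begin{proof}
Put $\lambda(t):=\max\{t,0\}^{r+1}$. Write $W_1$ as in Fact \ref{tools}(iii) and let $a_1:=\sum_i\prod_j\lambda(p_{ij})$. This is a non-negative $\Cc^r$ function on $\R^m$ with $D(a_1)=W_1$. Define $a_2$ from $W_2$ in the same way, and set
$$
\theta:=\frac{\lambda(2a_1-a_2)}{\lambda(2a_1-a_2)+\lambda(2a_2-a_1)}.
$$
The denominator is positive wherever $a_1+a_2>0$. We have $\theta=1$ on $\{2a_2<a_1\}$ and $\theta=0$ on $\{2a_1<a_2\}$.
\end{proof}

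\begin{lem}\label{generic}
Let $X\subset\R^m$ be a non-empty semialgebraic set and let $F\in\Ss(X)$. There are an open semialgebraic set $V\subset\R^m$ and a $\Cc^r$ function $H\in\Ss(V)$ such that $H=F$ on $X\cap V$ and $\dim(X\setminus V)<\dim(X)$.
\end{lem}
\begin{proof}
Let $S_1,\ldots,S_k$ be the partition of $X$ given by Fact \ref{tools}(v). Each $F|_{S_i}$ extends to a $\Cc^r$ function $H_i$ on an open set $T_i\supset S_i$, namely $(u,v)\mapsto F(u,\sigma(u))$ on $\Omega\times\R^{m-d}$. The open sets
$$
V_i:=\{x\in T_i:\ \dist(x,S_i)<\dist(x,S_j)\text{ for all }j\neq i\}
$$
are pairwise disjoint and satisfy $X\cap V_i\subset S_i$. Take $V:=\bigcup_iV_i$ and $H:=H_i$ on $V_i$. A point of $S_i\setminus V_i$ lies in $\cl(S_j)\setminus S_j$ for some $j\neq i$, so $\dim(X\setminus V)<\dim(X)$ by Fact \ref{tools}(iv).
\end{proof}

We come to the main step. The set on which a function fails to be of class $\Cc^r$ can be shrunk by subtracting a function that vanishes on that set.

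\begin{prop}\label{decomp}
Each $F\in\Ss(U)$ can be written as $F=G+g_1+\cdots+g_k$, where $G\in\Ss(U)$ is of class $\Cc^r$ and each $g_j\in\Ss(U)$ is bounded and of class $\Cc^r$ on $D(g_j)$.
\end{prop}
\begin{proof}
Let $X$ be a closed semialgebraic subset of $U$ such that $F$ is of class $\Cc^r$ on $U\setminus X$, for instance $X=U$. We argue by induction on $\dim(X)$. If $X=\varnothing$, take $G:=F$. Otherwise, let $V$ and $H$ be given by Lemma \ref{generic} for $F|_X$. The set $Y:=X\setminus V$ is closed in $U$ and $\dim(Y)<\dim(X)$. It is therefore enough to prove: \emph{there is a bounded $g\in\Ss(U)$, of class $\Cc^r$ on $D(g)$, such that $F-g$ is of class $\Cc^r$ on $U\setminus Y$}.

Let $\delta:=\min\{1,\dist(\cdot,Y)\}$, with $\delta:=1$ if $Y=\varnothing$, and consider the open sets
$$
W_1:=\{x\in U\cap V:\ |F(x)-H(x)|<\delta(x)\},\qquad W_2:=U\setminus X.
$$
On $X\cap V=X\setminus Y$ we have $F=H$ and $\delta>0$. Hence $W_1\setminus W_2=X\setminus Y$ and $W_1\cup W_2=U\setminus Y$. Take $\theta$ as in Lemma \ref{cutoff} and define
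$$
g:=\begin{cases}
\theta\cdot(F-H)&\text{on $W_1$,}\\
0&\text{on $U\setminus W_1$.}
\end{cases}
$$
As $g$ vanishes on a neighborhood of $W_2\setminus W_1$, it is continuous on $W_1\cup W_2$ and of class $\Cc^r$ on $W_2$. As $|g|\leq\delta$, it is bounded, and it is also continuous at the points of $Y$. Moreover $g=0$ on $X$, so $D(g)\subset W_2$ and $g$ is of class $\Cc^r$ on $D(g)$.

Finally, $F-g$ is of class $\Cc^r$ on $W_2$, and it equals $H$ on a neighborhood of $W_1\setminus W_2$, where $\theta=1$. Thus $F-g$ is of class $\Cc^r$ on $W_1\cup W_2=U\setminus Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The function $f$ extends to an open semialgebraic neighborhood $N$ of $M$ in $\cl(M)$. This set is closed in the open set $U:=\R^m\setminus(\cl(M)\setminus N)$, so $f$ has an extension $F\in\Ss(U)$ by Fact \ref{tools}(i). Proposition \ref{decomp} gives
$$
f=G|_M+g_1|_M+\cdots+g_k|_M.
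$$
Each $g_j|_M$ lies in $\Ss^{0*}(M)$, and its large powers lie in $\Ss^{r*}(M)$ by Lemma \ref{powers}. The remaining summand $G|_M$ lies in $\Ss^r(M)$, and it is bounded if $f$ is.
\end{proof}

\section{Zariski spectra and residue fields of rings of $\Ss^{r\diam}$-functions}\label{s4}

\subsection{Comparison of the spectra}\label{s4:1}
The following lemma is well known, compare \cite[\S2]{sw}.

\begin{lem}\label{algebra}
Let $A\subset B$ be commutative rings. Assume that $B$ is generated as an $A$-algebra by elements $b$ such that $b^n\in A$ for all large $n$. Then $B$ is integral over $A$, the map $\varphi:\Spec(B)\to\Spec(A),\ \gtp\mapsto\gtp\cap A$ is a homeomorphism with inverse $\gtq\mapsto\sqrt{\gtq B}$, and $\kappa(\gtp\cap A)=\kappa(\gtp)$ for each $\gtp$.
\end{lem}
\begin{proof}
The generators are integral over $A$, hence so is $B$. Consequently, the continuous map $\varphi$ is surjective and closed \cite[Thm.~5.10 \& Ch.~5, Ex.~1]{am}.

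Let $\gtp\in\Spec(B)$ and $\gtq:=\gtp\cap A$, and let $\pi:B\to\kappa(\gtp)$ be the canonical map. Given a generator $b$, choose $n\geq1$ with $b^n,b^{n+1}\in A$. Then
$$
\pi(b)=\begin{cases}
0&\text{if $b^n\in\gtq$,}\\
(b^{n+1}+\gtq)/(b^n+\gtq)&\text{if $b^n\notin\gtq$.}
\end{cases}
$$
Thus $\pi$ takes its values in the subfield $\kappa(\gtq)$, so $\kappa(\gtq)=\kappa(\gtp)$. The formula also shows that $\gtq$ determines the homomorphism $\pi:B\to\kappa(\gtq)$, and hence its kernel $\gtp$. So $\varphi$ is injective, and it is a homeomorphism.

As homeomorphisms preserve closures of points, a prime ideal $\gtp'$ of $B$ contains $\gtp$ if and only if $\gtp'\cap A$ contains $\gtq$, that is, if and only if $\gtp'$ contains $\gtq B$. Intersecting all such $\gtp'$ we get $\gtp=\sqrt{\gtq B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{subring} and Theorem \ref{main2}, Lemma \ref{algebra} applies to $A:=\Ss^{r\diam}(M)$ and $B:=\Ss^{0\diam}(M)$.
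\end{proof}

\subsection{Consequences}\label{s4:2}
We keep the notation $A:=\Ss^{r\diam}(M)$ and $B:=\Ss^{0\diam}(M)$. Restricting $\varphi$ to closed points gives a homeomorphism between the maximal spectra of $B$ and $A$. The next result is the remaining assertion of \cite[Thm.~1.4]{bfg}. Its proof is the classical one for rings of continuous functions \cite[Ch.~13]{gj}.

\begin{cor}\label{rcf}
The field $\kappa(\gtq)$ is real closed for each prime ideal $\gtq$ of $\Ss^{r\diam}(M)$.
\end{cor}
\begin{proof}
By Theorem \ref{main1} this field is $K:=\kappa(\gtp)$ for a prime ideal $\gtp$ of $B$. Note that $\xi(f_1,\ldots,f_n)\in B$ whenever $\xi\in\Ss(\R^n)$ and $f_1,\ldots,f_n\in B$. In particular, non-negative elements of $B$ are squares. As $f\equiv\pm|f|$ modulo $\gtp$, each element of $K$ is a square or the opposite of a square, and sums of squares in $K$ are squares. The function $s^3/(s^2+t^2)$ extends continuously to $\R^2$, so $f^2+g^2$ divides $f^3$ in $B$. Hence $f^2+g^2\in\gtp$ implies $f\in\gtp$, and $-1$ is not a square in $K$.

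It remains to find a root in $K$ of each monic polynomial of odd degree $n$. After rescaling the variable, the polynomial is the reduction of a monic $P\in B[{\tt t}]$. The real parts of the complex roots of a monic real polynomial, listed in increasing order, are continuous semialgebraic functions of its coefficients. For $P$ they define $\rho_1,\ldots,\rho_n\in B$. At each point of $M$ there is a real root, so $\prod_iP(\rho_i)=0$ and some $P(\rho_i)$ lies in $\gtp$.
\end{proof}

The Nullstellensatz \cite[Thm.~1.3]{bfg}, on which the original proof is built, now becomes a corollary.

\begin{cor}\label{null}
Assume that $M$ is locally compact and that $f,g\in\Ss^r(M)$ satisfy $Z(f)\subset Z(g)$. Then $g^\ell=hf$ for some $\ell\geq1$ and some $h\in\Ss^r(M)$ with $Z(h)=Z(g)$.
\end{cor}
\begin{proof}
Here $M$ is open in $\cl(M)$, so $\Ss^0(M)=\Ss(M)$. By Fact \ref{tools}(ii) applied to $1/f$ on $D(g)$, the function $f$ divides a power of $g$ in this ring. As $\varphi$ is surjective, each prime ideal of $\Ss^r(M)$ that contains $f$ also contains $g$. Thus $g^k=h_0f$ for some $k\geq1$ and $h_0\in\Ss^r(M)$. Take $\ell:=k+1$ and $h:=gh_0$.
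\end{proof}

For the last consequence we recall some general theory. A reduced ring is \emph{seminormal} if, whenever $u^3=v^2$ in it, there is $w$ with $w^2=u$ and $w^3=v$. An integral extension is \emph{subintegral} if it induces a bijection of spectra and isomorphisms of residue fields. By \cite[Thm.~4.1]{sw}, if $C\subset C'$ is subintegral and $C'$ is seminormal, then each homomorphism from $C$ to a seminormal ring extends uniquely to $C'$. One calls $C'$ the \emph{seminormalization} of $C$. The \emph{real closure} is defined by the same universal property with respect to Schwartz's real closed rings. The rings $\Ss(N)$ and their subrings $\Ss^*(N)$ of bounded functions are real closed, and so are direct limits of real closed rings \cite{s1,s2}. Each element of a real closed ring has a unique cube root, because the continuous semialgebraic functions defined over $\mathbb Q$ act on such a ring compatibly with composition \cite[\S2]{t}.

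\begin{cor}\label{semi}
The ring $\Ss^{0\diam}(M)$ is both the seminormalization and the real closure of $\Ss^{r\diam}(M)$.
\end{cor}
\begin{proof}
The ring $B$ is the direct limit of the rings $\Ss^\diam(N)$ over the open semialgebraic neighborhoods $N$ of $M$ in $\cl(M)$, so it is real closed. Real closed rings are seminormal: they are reduced, and if $u^3=v^2$, the cube root $w$ of $v$ satisfies $(w^2)^3=u^3$, so $w^2=u$. The extension $A\subset B$ is subintegral by Theorem \ref{main2} and Lemma \ref{algebra}. Both assertions now follow from Swan's universal property.
\end{proof}

The assertion about the real closure is \cite[Prop.~5.7]{bfg}.

\begin{remark}
If $\gtq=\gtp\cap A$, the domain $B/\gtp$ is integral over $A/\gtq$ and has the same field of fractions, but the two domains may differ. Take $M:=[0,1]$ and let $\gtp$ be the prime ideal of the functions that vanish on some interval $[0,\varepsilon)$ with $\varepsilon>0$. The class of $\sqrt{x}$ is not in $A/\gtq$, because the elements of $A$ are Lipschitz near $0$. So $A/\gtq$ need not be integrally closed, and this property has to be removed from those listed in \cite[Cor.~5.9]{bfg}.
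\end{remark}

\begin{thebibliography}{BCR}

\bibitem[AM]{am} M.F. Atiyah, I.G. Macdonald: Introduction to commutative algebra. Addison-Wesley, Reading (1969).

\bibitem[BFG]{bfg} E. Baro, J.F. Fernando, J.M. Gamboa: Rings of differentiable semialgebraic functions. \emph{Selecta Math. (N.S.)} {\bf30} (2024), Paper No. 71; arXiv:1908.07257.

\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: Real algebraic geometry. \emph{Ergeb. Math. Grenzgeb.} (3) {\bf36}, Springer, Berlin (1998).

\bibitem[CMS]{cms} J.-B. Campesato, J.-P. Monnier, E. Savi: Zariski-constructible functions of class $\Cc^k$. Preprint (2026), arXiv:2611.30807.

\bibitem[CC]{cc} M. Carral, M. Coste: Normal spectral spaces and their dimensions. \emph{J. Pure Appl. Algebra} {\bf30} (1983), 227--235.

\bibitem[DM]{dm} L. van den Dries, C. Miller: Geometric categories and o-minimal structures. \emph{Duke Math. J.} {\bf84} (1996), 497--540.

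\bibitem[E]{e} J. Escribano: Approximation theorems in o-minimal structures. \emph{Illinois J. Math.} {\bf46} (2002), 111--128.

\bibitem[F]{fi} A. Fischer: Definable smoothing of Lipschitz continuous functions. \emph{Illinois J. Math.} {\bf52} (2008), 583--590.

\bibitem[GJ]{gj} L. Gillman, M. Jerison: Rings of continuous functions. Van Nostrand, Princeton (1960).

\bibitem[KPV]{kpv} B. Kocel-Cynk, W. Paw\l ucki, A. Valette: Semialgebraic Calder\'on--Zygmund theorem on regularization of the distance function. arXiv:2403.03135 (2024).

\bibitem[M]{m} B. Malgrange: Ideals of differentiable functions. Oxford University Press, London (1967).

\bibitem[S1]{s1} N. Schwartz: The basic theory of real closed spaces. \emph{Mem. Amer. Math. Soc.} {\bf77} (1989), no. 397.

\bibitem[S2]{s2} N. Schwartz: Rings of continuous functions as real closed rings. In: \emph{Ordered algebraic structures} (Cura\c{c}ao, 1995), Kluwer, Dordrecht (1997), 277--313.

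\bibitem[Sw]{sw} R.G. Swan: On seminormality. \emph{J. Algebra} {\bf67} (1980), 210--229.

\bibitem[Th]{th} A. Thamrongthanyalak: Definable smoothing of continuous functions. \emph{Illinois J. Math.} {\bf57} (2013), 801--815.

\bibitem[Tra]{tra} C. Traverso: Seminormality and Picard group. \emph{Ann. Scuola Norm. Sup. Pisa} (3) {\bf24} (1970), 585--595.

\bibitem[Tre]{t} M. Tressl: Super real closed rings. \emph{Fund. Math.} {\bf194} (2007), 121--177.

\end{thebibliography}

\end{document}
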